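\documentclass[twocolumn,secnumarabic,amssymb,nofootinbib,aps,prl]{revtex4-1}
\usepackage{amsthm}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MDL}{\mathcal{MDL}}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{crl}{Corollary}

\begin{document}

\title{Exactly how much measurement independence a correlation needs in the simplest Bell test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\"utz \emph{et al.} showed that some quantum correlations with two inputs and two outputs per party have no local model, even if the inputs retain only an arbitrarily small amount of independence. Here, we replace their sufficient test by a \emph{necessary and sufficient} one, valid for all nonsignaling correlations with uniform inputs. If every input pair keeps a probability of at least $\ell$, six families of inequalities decide locality and give the critical $\ell$ of any correlation in closed form. If no input pair can have a probability above $h$, we prove the conjecture of P\"utz \emph{et al.} that their seven families are complete for all $\frac14<h<\frac13$. As consequences, we obtain the exact thresholds $\ell=\frac{2-\sqrt2}{4}$ and $h=\frac{3}{10}$ for two maximally entangled qubits, which settles a conjecture of P\"utz and Gisin, and the best white-noise tolerance that quantum theory allows as $\ell\to0$.
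\end{abstract}

\maketitle

A Bell test~\cite{Bell} excludes local explanations only under some assumption on how its inputs are chosen. Usually the inputs are taken to be independent of whatever determines the behavior of the devices. This measurement independence cannot be checked, and it is unavailable by definition in tasks such as randomness amplification~\cite{CR}. Weaker assumptions have therefore been studied in several forms~\cite{Hall,BG,Thinh}.

P\"utz, Rosset, Barnea, Liang and Gisin~\cite{Putz} assumed only that each input pair has a probability between $\ell$ and $h$, given the hidden variable. They found an inequality that Hardy's correlations~\cite{Hardy} violate for every $\ell>0$. It has since been tested~\cite{Aktas} and used for randomness amplification~\cite{Kessler}. Later work treated correlated runs~\cite{Tan}, inputs that are fully determined in most runs~\cite{Supic}, and a simultaneous relaxation of parameter independence~\cite{Vieira}.

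These results exhibit particular correlations that have no local model. With full independence, more is known: by Fine's theorem~\cite{Fine}, the Clauser-Horne-Shimony-Holt (CHSH) inequalities~\cite{CHSH} decide whether \emph{any} given correlation has one. With limited independence, complete lists of inequalities have, to our knowledge, only been computed for individual parameter values. Ref.~\cite{Putz} did so for min-entropy sources and conjectured that seven families suffice for all $h$. P\"utz and Gisin~\cite{PG} extended the computation to signaling distributions, again with conjectured completeness. From a numerical search, they also conjectured that two maximally entangled qubits admit a local model at $\ell=0.14$.

In this Letter, we prove the analogue of Fine's theorem for all values of $\ell$ when only a lower bound is imposed, and for all values of $h$ when only an upper bound is imposed. The proofs are analytic and are given in the supplementary material below.

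\textit{Measurement dependent locality.-} Alice and Bob have inputs $x,y\in\{0,1\}$ and outputs $a,b\in\{0,1\}$. As in the facet analysis of Ref.~\cite{Putz}, the observed inputs are uniform and the observed box $P(ab|xy)$ is nonsignaling. The box is \emph{measurement dependent local} (MDL), written $P\in\MDL(\ell,h)$, if
\begin{align}
\tfrac14P(ab|xy)=\int\dd\lambda\,\rho(\lambda)P(xy|\lambda)P(a|x\lambda)P(b|y\lambda)
\end{align}
with $\ell\le P(xy|\lambda)\le h$ for all $x,y,\lambda$. A lower bound alone corresponds to $h=1-3\ell$. This is the worst case for a given $\ell$, and hence the case relevant to the main result of Ref.~\cite{Putz}. An upper bound alone defines a min-entropy source and corresponds to $\MDL(0,h)$.

\textit{Coordinates.-} Let $A_x$ be the proposition that Alice outputs $0$ on input $x$, let $B_y$ be the same for Bob, and let a bar denote negation. Define
\begin{align}
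(L_0,L_1,L_2,L_3)=(A_0,B_0,A_1,\bar B_1),\quad L_{j+4}=\bar L_j,
\end{align}
with indices in $\mathbb Z_8$. The eight ways of losing the CHSH game have probabilities
\begin{align}
c_j=P(L_j\wedge\bar L_{j+1}).
\end{align}
For instance, $c_1=P(10|10)$, $c_2=P(00|11)$ and $c_3=P(01|01)$. We measure the CHSH violation by
\begin{align}
t=1-\sum_jc_j=\frac{\mathrm{CHSH}-2}{2}.
\end{align}
By Fine's theorem, a box that violates none of the eight CHSH inequalities is local, and hence MDL. Every other box can be relabeled so that $t>0$. It is therefore enough to treat this case.

\textit{Sources with a lower bound.-} Our first result contains that of Ref.~\cite{Putz} and adds its converse.

\begin{thm}\label{thmL}
Let $0<\ell<\frac14$ and $k=\frac1\ell-4$. A nonsignaling box with $t>0$ belongs to $\MDL(\ell,1-3\ell)$ if and only if
\begin{align}
(n-2)\,t&\le2k\,(c_{j+1}+\dots+c_{j+n})\label{arc}
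\end{align}
for all $j\in\mathbb Z_8$ and $n=3,\dots,7$, and
\begin{align}
4\,t&\le k\,(c_0+\dots+c_7).\label{full}
\end{align}
Each of these inequalities defines a facet.
\end{thm}

Since $P(00|00)=t/2+c_1+c_2+c_3$, the case $n=3$ is the inequality of Ref.~\cite{Putz} at $h=1-3\ell$. Inequality~\eqref{full} is their bound $\mathrm{CHSH}\le4-8\ell$. The four families $n=4,\dots,7$ are all that has to be added to these two.

The theorem assigns an exact threshold to each box with $t>0$. The box is measurement dependent nonlocal if and only if $\ell>\ell^*$, where
\begin{align}
\frac1{\ell^*}=4+\max\Big\{\frac{4t}{1-t},\ \max_{j,n}\frac{(n-2)\,t}{2(c_{j+1}+\dots+c_{j+n})}\Big\}.
\end{align}
In particular, $\ell^*=0$ if and only if three consecutive $c_j$ vanish, which for $t>0$ is Hardy's paradox. Ref.~\cite{Putz} noted that this paradox suffices for nonlocality at every $\ell>0$. We see that it is also necessary, in line with its known role as the only possibilistic form of nonlocality in this scenario~\cite{MF}.

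\textit{Min-entropy sources.-} For $h=\frac14$ one recovers Bell-locality, and for $h\ge\frac13$ every nonsignaling box is MDL~\cite{Thinh,Putz}. The following theorem covers all remaining values.

\begin{thm}\label{thmH}
Let $\frac14<h<\frac13$ and $s=\frac1h-3$. A nonsignaling box with $t>0$ belongs to $\MDL(0,h)$ if and only if
\begin{align}\label{hineq}
s\,t\sum_j\gamma_j\le6(1-s)\sum_j\gamma_jc_j
\end{align}
for the $58$ vectors $\gamma$ obtained from Table~\ref{tab} by rotations and reflections of $\mathbb Z_8$. Each of these inequalities defines a facet. Up to relabeling, they are the seven families in Table~I of Ref.~\cite{Putz}, which are therefore complete for all $h\in\,]\frac14,\frac13[$.
\end{thm}

\begin{table*}
\begin{tabular}{c|c|c|c|c}
&$(\gamma_0,\dots,\gamma_7)$&$(w_0,\dots,w_7)$&Orbit&$(L_1,L_2,L_3,L_4)$\\\hline
1&$(3{+}2s,s,3{+}2s,s,3{+}2s,s,3{+}2s,s)$&$(1,-\beta,1,-\beta,1,-\beta,1,-\beta)$&2&$(A_1,B_0,A_0,B_1)$\\
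2&$(3{+}2s,s,s,s,s,s,s,s)$&$(1,-\beta,1,1,-\beta,1,1,-\beta)$&8&$(A_0,B_1,A_1,B_0)$\\
3&$(0,\alpha,s,2\alpha,s,2\alpha,s,\alpha)$&$(0,0,-\alpha,1,-\beta,1,-\alpha,0)$&8&$(B_1,\bar A_0,\bar B_0,A_1)$\\
4&$(0,0,\beta,\alpha,s,s,\alpha,\beta)$&$(0,0,0,-\beta,1,1,-\beta,0)$&8&$(\bar A_1,\bar B_0,A_0,\bar B_1)$\\
5&$(0,0,\alpha,\alpha,s,s,s,\alpha)$&$(0,0,0,-\alpha,0,1,-\alpha,0)$&16&$(\bar B_1,\bar A_0,B_0,\bar A_1)$\\
6&$(1{+}2s,s,\alpha,0,0,0,\alpha,s)$&$(1,-\alpha,0,0,0,0,0,-\alpha)$&8&$(A_0,B_1,A_1,B_0)$\\
7&$(0,1,1,1,0,0,0,0)$&$(0,0,-1,0,0,0,0,0)$&8&$(\bar B_0,\bar A_1,B_1,A_0)$
\end{tabular}
\caption{The seven families for min-entropy sources, with $\alpha=1+s$ and $\beta=2+s$. The vectors $w$ appear in the proof and satisfy $\gamma_j=-(w_{j-1}+w_j+w_{j+1})$. The last column gives the labeling under which inequality~\eqref{hineq} becomes the corresponding row of Table~I in Ref.~\cite{Putz}.}
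\label{tab}
\end{table*}

Counting all eight CHSH inequalities, the two polytopes have $328$ and $464$ facets besides positivity.

\textit{Maximally entangled states.-} A complete list also proves that local models exist, which no single inequality can do.

\begin{thm}\label{thmQ}
Every box obtained by two-outcome measurements on a maximally entangled state of finite dimension belongs to $\MDL(\ell,1-3\ell)$ for $\ell\le\frac{2-\sqrt2}4$, and to $\MDL(0,h)$ for $h\ge\frac3{10}$. For two qubits, both thresholds are exact.
\end{thm}

Since $\frac{2-\sqrt2}4\approx0.146$, this proves the conjecture of Ref.~\cite{PG}. It also shows that CHSH is an optimal test for this state under a lower bound. Under an upper bound it is not: CHSH stops at $h=\frac{2+\sqrt2}{12}\approx0.2845$~\cite{Thinh}, whereas family 7 works for all $h<0.3$.

\textit{Tolerance to noise.-} Let $\nu(\ell)$ be the supremum of those $\nu$ for which some quantum box, mixed with a fraction $\nu$ of uniformly random outputs, lies outside $\MDL(\ell,1-3\ell)$. The state, its dimension and the measurements are all optimized.

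\begin{crl}\label{noise}
$\displaystyle\lim_{\ell\to0}\frac{\nu(\ell)}{\ell}=\frac23\big(5\sqrt5-11\big)\approx0.120$.
\end{crl}

The correlation used in Ref.~\cite{Putz} reaches $\frac19\approx0.111$. No test in this scenario can therefore improve on it by more than about $8\%$ as $\ell\to0$.

\textit{Conclusions.-} For either one-sided bound on the input source, we have determined exactly which nonsignaling correlations of the simplest Bell test admit a local model. The result of Ref.~\cite{Putz} becomes one of six conditions that together are necessary and sufficient, and its conjectured list for min-entropy sources is now proved complete.

Two questions remain. If both bounds are active, our inequalities stay valid, but we do not claim that they are complete. Nor do we address the larger lists of Ref.~\cite{PG}, which include signaling distributions.

\newpage
\onecolumngrid
\appendix

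\section{Introduction and notation}

This supplement contains all proofs. We first reduce both polytopes to an optimization over eight real numbers. We then prove Theorems~\ref{thmL} and~\ref{thmH}, the two lemmas on which the latter rests, and the quantum statements.

The $16$ events $(ab|xy)$ consist of the losing events $E_j=L_j\wedge\bar L_{j+1}$ and the winning events $G_j=L_{j-2}\wedge L_{j-1}$. Let $D_j$ be the deterministic box in which $L_{j-3},\dots,L_j$ are true. Its four events are $E_j,G_{j-1},G_j,G_{j+1}$. Let PR be the box with probability $\frac12$ on each $G_j$. Every nonsignaling box satisfies
\begin{align}\label{dec}
P=t\,\mathrm{PR}+\sum_jc_jD_j,
\end{align}
where $t$ may be negative. For $t\ge0$ this decomposition is known~\cite{Bierhorst}. To verify it, compute $P(L_j)$ in two ways, which gives $P(G_{j+2})+c_j=P(G_{j+1})+c_{j+3}$. Hence $P(G_j)-c_{j-1}-c_j-c_{j+1}$ does not depend on $j$, and normalization makes it equal to $t/2$.

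Conversely, any $t,c_j\ge0$ with $t+\sum_jc_j=1$ define a nonsignaling box. If $t>0$, this box violates no other CHSH inequality, so it satisfies all inequalities that the theorems attach to the other seven. The relabelings that fix PR act on the $c_j$ as the rotations and reflections of $\mathbb Z_8$.

For $w\in\mathbb R^8$ we call $(w_{j-1},w_j,w_{j+1})$ the \emph{window} at $j$. Its sum is $\sigma_j$.

\section{Reduction to eight variables}

By Theorem~1 of Ref.~\cite{Putz}, the MDL distributions are the mixtures of products of a deterministic box with an extremal input distribution. For both of our sources, the extremal input distributions are the permutations of $(1+k,1,1,1)/(4+k)$. Here $k=\frac1\ell-4>0$ for a lower bound, and $k=\frac1h-4\in\,]{-1},0[$ for an upper bound.

\begin{lma}\label{red}
Let $\phi_j(w)=\max\big\{\tfrac{k}{1+k}\sigma_j,\,-kw_{j-1},\,-kw_j,\,-kw_{j+1}\big\}$. Then $\phi_j\ge0$, and a nonsignaling box with $t>0$ is MDL if and only if
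\begin{align}\label{master}
\frac t2\le\sum_jc_j\,\phi_j(w)\qquad\text{for all $w$ with }\sum_iw_i=-1.
\end{align}
\end{lma}

\begin{proof}
A Bell expression $F$ assigns a number $F(e)$ to each event, and $F(P)=\sum_eF(e)P(e)$. By Farkas' lemma and normalization, $P$ is MDL if and only if $F(P)\ge0$ for every $F$ that satisfies
\begin{align}\label{valid}
F(D)+kF(e)\ge0\qquad\text{for all deterministic $D$ and all four events $e$ of $D$.}
\end{align}
The numbers $w_i=F(G_i)$ and $f_j=F(D_j)$ are free coordinates for $F$, with $F(E_j)=f_j-\sigma_j$. By~\eqref{dec},
\begin{align*}
F(P)=\frac t2\sum_iw_i+\sum_jc_jf_j.
\end{align*}
For $D=D_j$, the four conditions~\eqref{valid} say precisely that $f_j\ge\phi_j(w)$. Their sum is $(4+k)f_j\ge0$, so $\phi_j\ge0$.

\textit{Sufficiency.} Let $F$ satisfy~\eqref{valid}. If $\sum_iw_i\ge0$, then $F(P)\ge0$. Otherwise rescale $F$ so that $\sum_iw_i=-1$, and~\eqref{master} gives $F(P)\ge0$.

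\textit{Necessity.} Given $w$ with $\sum_iw_i=-1$, set $f_j=\phi_j(w)$. We have to check~\eqref{valid} for an arbitrary deterministic $D$. Such a box has $c_j(D)\in\{0,1\}$ and $t(D)\le0$. By~\eqref{dec}, each event $e$ of $D$ is therefore an event of some $D_j$ with $c_j(D)=1$. For this $j$,
\begin{align*}
F(D)=-\tfrac12t(D)+\sum_ic_i(D)f_i\ge f_j\ge-kF(e).
\end{align*}
Thus every MDL box has $F(P)\ge0$, which is~\eqref{master}.
\end{proof}

\section{The polytope for a lower bound}

\begin{proof}[Proof of Theorem~\ref{thmL}]
Here $k>0$. Put $v=-w$ and $v^+=\max(v,0)$. Then $\phi_j(w)\ge k\max(v^+_{j-1},v^+_j,v^+_{j+1})$, with equality if $v\ge0$. Since $\sum_iv^+_i\ge\sum_iv_i$, condition~\eqref{master} is equivalent to
\begin{align*}
t\sum_iv_i\le2k\sum_jc_j\max(v_{j-1},v_j,v_{j+1})\qquad\text{for all }v\ge0.
\end{align*}
Each side is the integral over $\theta>0$ of its value on the indicator vector of $\{i:v_i>\theta\}$. It is therefore equivalent to require
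\begin{align}\label{hall}
t\,|U|\le2k\sum_{j\in N(U)}c_j\qquad\text{for all }U\subseteq\mathbb Z_8,
\end{align}
where $N(U)=U+\{-1,0,1\}$. Taking for $U$ an arc of $n-2$ points gives~\eqref{arc}, and $U=\mathbb Z_8$ gives~\eqref{full}.

These cases imply all others. If $N(U)=\mathbb Z_8$, then~\eqref{hall} follows from~\eqref{full}. Otherwise $N(U)$ splits into maximal arcs. An arc of length $n$ contains at most $n-2$ points of $U$, so~\eqref{hall} follows by adding the inequalities~\eqref{arc} for these arcs.

Finally, no inequality is redundant. Take $c_j=1$ on a given arc, or on the whole circle, and $c_j$ very large elsewhere. Because $n/(n-2)$ is decreasing and exceeds $1$, the corresponding inequality gives the strictly smallest bound on $t$. Choosing $t$ just above this bound and normalizing yields a box that violates this inequality alone.
\end{proof}

The same proofs apply to the chained Bell test, in which $N$ input pairs form a cycle and are observed uniformly. Indices then lie in $\mathbb Z_{2N}$, windows have $N-1$ entries, and $k=\frac1\ell-N$. A nonsignaling box with $t>0$ is MDL if and only if $Nt\le k\sum_jc_j$ and $(n-N+2)\,t\le2k(c_{j+1}+\dots+c_{j+n})$ for all $j$ and all $N-1\le n\le2N-1$.

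\section{The polytope for a min-entropy source}

Now $k=s-1$ with $0<s<1$, so that $\phi_j=\frac{1-s}sX_j$, where
\begin{align*}
X_j(w)=\max\{-\sigma_j,\,sw_{j-1},\,sw_j,\,sw_{j+1}\}\ge0.
\end{align*}
Let $\mathcal C$ be the cone on which the first term always attains the maximum:
\begin{align}\label{cone}
\mathcal C=\{w\in\mathbb R^8:\ \sigma_j+sw_i\le0\text{ for all $j$ and all }i\in\{j-1,j,j+1\}\}.
\end{align}
On $\mathcal C$ all $\sigma_j$ are nonpositive, and they all vanish only at $w=0$. Hence $\Pi=\{w\in\mathcal C:\sum_iw_i=-1\}$ is a polytope, whose vertices correspond to the extreme rays of $\mathcal C$.

\begin{proof}[Proof of Theorem~\ref{thmH}]
By Lemma~\ref{dom} below, it is enough to impose~\eqref{master} for $w\in\Pi$. There the right-hand side is linear, so the vertices of $\Pi$ suffice. By Lemma~\ref{rays}, these are the rescaled vectors $w$ of Table~\ref{tab} and their rotations and reflections. On $\Pi$ we have $\sum_jX_j=3$, so a vertex has $X=3\gamma/\sum_j\gamma_j$, and~\eqref{master} becomes~\eqref{hineq}.

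The linear map $w\mapsto(\sigma_j)_j$ is invertible. Each vertex is thus the unique minimizer over $\Pi$ of $\sum_jc_jX_j$ for some $c$. Adding a constant to all $c_j$, we may take $c>0$. Choosing $t$ just above the resulting bound and normalizing gives a box that violates only this inequality, which is therefore a facet.

It remains to compare with Table~I of Ref.~\cite{Putz}. Choose the $L_j$ as in the last column of Table~\ref{tab}. The expressions in rows 1 to 6 of that reference then equal
\begin{align*}
h^2\Big[\frac{st}6\sum_j\gamma_j-(1-s)\sum_j\gamma_jc_j\Big],
\end{align*}
and the same holds for row 7 with $h$ in place of $h^2$. By~\eqref{dec}, this is checked by substituting $1/h=3+s$ and evaluating each row on PR and on the eight $D_j$. For example, row 4 takes the value $h^2s(1+s)$ on PR and the values $-h^2(1-s)(0,0,\beta,\alpha,s,s,\alpha,\beta)$ on $D_0,\dots,D_7$.
\end{proof}

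\section{Lemma on the restriction to the cone}

\begin{lma}\label{dom}
For every $w$ with $\sum_iw_i=-1$ there is a $w'\in\Pi$ with $X_j(w')\le X_j(w)$ for all $j$.
\end{lma}

\begin{proof}
The proof has three steps.

\textit{Step 1: a change of indices.} For $z\in\mathbb R^8$ define
\begin{align*}
T_m(z)=z_{m-1}+z_m+z_{m+1},\qquad\mu_m(z)=\min(z_{m-1},z_{m+1},z_{m+4}),\qquad\delta_m(z)=\mu_m(z)/s.
\end{align*}
We call $\{m-1,m,m+1\}$ the \emph{triple} of $m$. Set $\tau_{3j}=-\sigma_j$, which is well defined because $3$ is invertible modulo $8$. The windows at $i-1$, $i+1$ and $i+4$ contain $w_i$ twice and every other entry once. Hence
\begin{align*}
w_i=1-T_m(\tau)\qquad\text{for }m=3i+4.
\end{align*}
The three windows containing $w_i$ receive the new indices $m-1$, $m+1$ and $m+4$. So $w\mapsto\tau$ is a bijection from $\{\sum_i w_i=-1\}$ to $\{\sum_i\tau_i=3\}$, and $w\in\Pi$ if and only if $T_m(\tau)+\delta_m(\tau)\ge1$ for all $m$.

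Call a set of the form $\{m,m+2,m+4,m+6\}$ or $\{m,m+1,m+4,m+5\}$ a \emph{four-cover}. The triples of a four-cover $C$ cover $\mathbb Z_8$. Four indices, forming a set $O_C$, are covered twice, and each triple contains one \emph{private} index that is covered once. Let $\mathcal A$ be the set of $z\ge0$ that satisfy
\begin{align*}
\text{(a)}\ \sum_iz_i\ge3,\qquad
\text{(b)}\ T_m(z)+\delta_m(z)\ge1\ \ \forall m,\qquad
\text{(c)}\ \sum_{m\in C}\delta_m(z)+\sum_{i\in O_C}z_i\ge1\ \ \text{for all four-covers }C.
\end{align*}
The vector $z^0$ given by $z^0_{3j}=X_j(w)$ lies in $\mathcal A$. Indeed, $z^0\ge\tau$ and $\delta_m(z^0)\ge1-T_m(\tau)$. This gives (a) and (b), and (c) follows from $\sum_{m\in C}T_m(\tau)=3+\sum_{i\in O_C}\tau_i$.

Let $z$ minimize $\sum_iz_i$ among the elements of $\mathcal A$ with $z\le z^0$. It suffices to find $z'\le z$ that satisfies (b) and has $\sum_iz'_i=3$. If (a) is an equality, we take $z'=z$. From here on, $\mu_m$ and $\delta_m$ without argument refer to $z$.

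\textit{Step 2: (c) is an equality for some $C$.} Let $z'=z$ on $O_C$. For each $m\in C$, choose $z'$ at the private index $p(m)$ such that $T_m(z')=1-\delta_m$. By (b) we have $z'\le z$. Equality in (c) gives $\sum_iz'_i=3$ and
\begin{align}\label{private}
z'_{p(m)}=\sum_{n\in C\setminus\{m\}}\delta_n+\sum_{i\in O_C,\ i\notin\text{triple of }m}z_i\ \ge0.
\end{align}
We now check (b) for $z'$.

If $m\notin C$, its triple consists of two private indices $p(n),p(n')$ and one index $i\in O_C$. The triples of $n$ and $n'$ have at most $i$ in common. Adding~\eqref{private} for $n$ and $n'$ to $z_i$ thus produces every term of (c), so $T_m(z')\ge1$.

If $m\in C$, it suffices that $z'_i\ge\mu_m$ for $i=m-1,m+1,m+4$. This is clear for $i\in O_C$. For a four-cover of the first form, the private index among the three is $p(m+4)=m+4$, and~\eqref{private} gives $z'_{m+4}\ge\delta_m\ge\mu_m$. For the second form it is $p(m)$, and~\eqref{private} gives $z'_{p(m)}\ge z_{m+4}\ge\mu_m$.

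\textit{Step 3: otherwise we reach a contradiction.} Suppose that (a) and all of (c) are strict. We show that $\sum_iz_i\le3$. Call $m$ \emph{critical} if (b) is an equality, so that $T_m(z)=1-\delta_m\le1$. Let $U$ be the union of the critical triples. By minimality of $z$, if $i\notin U$ and $z_i>0$, then $i+4$ is critical and $z_i=\mu_{i+4}$.

First assume that $z$ vanishes outside $U$. Take an inclusion-minimal family of critical triples that covers $U$. If it has at most three members, then $\sum_iz_i\le3$. If it has more, any two successive gaps between its centers add up to at least $4$, since no triple is redundant. The family is then a four-cover $C$, and (c) gives
\begin{align*}
\sum_iz_i=4-\sum_{m\in C}\delta_m-\sum_{i\in O_C}z_i\le3.
\end{align*}

In the remaining case we may rotate so that $0\notin U$ and $z_0>0$. Then $4$ is critical and $z_0=\mu_4\le\delta_4$, so
\begin{align*}
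z_0+z_3+z_4+z_5\le1.
\end{align*}
We claim that $z_1+z_2\le1$. This is clear if $2$ is critical. If it is not, then $1\notin U$, so $z_1$ is $0$ or $\mu_5$, and hence $z_1\le z_4$. If $3$ is critical, we obtain $z_1+z_2\le T_3(z)\le1$. If neither $2$ nor $3$ is critical, then also $2\notin U$, so $z_2\le z_5$ and $z_1+z_2\le T_4(z)\le1$. By reflection, $z_6+z_7\le1$ as well. Thus $\sum_iz_i\le3$.
\end{proof}

\section{Lemma on the extreme rays}

\begin{lma}\label{rays}
For $0<s<1$, the extreme rays of $\mathcal C$ are spanned by the vectors $w$ of Table~\ref{tab} and their rotations and reflections.
\end{lma}

\begin{proof}
A nonzero $w\in\mathcal C$ is extreme if and only if it saturates seven linearly independent constraints in~\eqref{cone}. Let $w$ be extreme. Call the window at $j$ \emph{tight} if $\sigma_j+sM=0$, where $M$ is its largest entry. A tight window is of one of three kinds:
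\begin{itemize}
\item \emph{null}: all its entries are zero;
\item \emph{single}: $M>0$ is attained once, and one constraint is saturated;
\item \emph{double}: it is a permutation of $M(1,1,-\beta)$ with $M>0$, and two constraints are saturated.
\end{itemize}
The function $u\mapsto u+u_1+u_2+s\max(u,u_1,u_2)$ is strictly increasing. This gives the following rule for consecutive entries $u_0,u_1,u_2,u_3$, read in either direction:
\begin{align}\label{rule}
\text{if $(u_1,u_2,u_3)$ is tight, then $u_0\le u_3$, with equality if and only if $(u_0,u_1,u_2)$ is tight.}
\end{align}
If some entry lies in no tight window, it can be varied freely, and extremality forces family 7. We therefore assume that every entry lies in a tight window.

\textit{Case 1: there is a null window.} Extend it to a maximal arc of zeros. Call the remaining entries $v_1,\dots,v_n$, where $n\le5$, and put $v_0=v_{n+1}=0$. The windows $(0,0,v_1)$ and $(v_n,0,0)$ show that $v_1,v_n<0$, and they are not tight. So the windows $\omega_r=(v_{r-1},v_r,v_{r+1})$, $r=1,\dots,n$, must supply $n-1$ independent constraints.

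One of $\omega_1,\omega_2$ is tight and thus contains a positive entry. Hence $n\ge3$ and no $\omega_r$ is null. Likewise, one of $\omega_{n-1},\omega_n$ is tight. By~\eqref{rule}, if $\omega_1$ is tight then $v_2>0\ge v_3$, and if $\omega_2$ is tight then $v_3\ge0$. The mirror statements hold at the other end.

For $n=3$, the window $\omega_2$ is not tight. So $\omega_1$ and $\omega_3$ are tight, and $v\propto(-\alpha,1,-\alpha)$. This is family 6.

For $n=4$, suppose first that $\omega_1$ is tight. Then $v_2$ is the only positive entry, so $\omega_4$ is not tight and $\omega_1,\omega_2,\omega_3$ must all be tight. By~\eqref{rule}, $v\propto(-\alpha,1,0,-\alpha)$, which is family 5. The case of a tight $\omega_4$ is its mirror image. Otherwise only $\omega_2$ and $\omega_3$ are tight, and one of them must be double. Then $v\propto(-\beta,1,1,-\beta)$, which is family 4.

For $n=5$, suppose first that $v_3>0$. Then $\omega_1,\omega_5$ are not tight and $\omega_2,\omega_4$ are. Four constraints require a double window, so up to reflection $v_2=v_3>0$. But~\eqref{rule} applied to $\omega_4$ gives $v_2\le v_5<0$, a contradiction. Hence $v_3\le0$. If $\omega_2$ were tight, we would have $v_3=0$ and $v_2>0$, so $\omega_3$ would force $v_4<0$, and neither $\omega_4$ nor $\omega_5$ could be tight. So $\omega_2$ is not tight, and by symmetry neither is $\omega_4$. Four constraints now require $\omega_1,\omega_5$ to be single and $\omega_3$ to be double. Then $v\propto(-\alpha,1,-\beta,1,-\alpha)$, which is family 3.

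\textit{Case 2: there is no null window.} By~\eqref{rule}, the entries under a run of consecutive tight windows have period $3$. In particular, not all eight windows are tight, since $w$ would then be constant and hence zero. The windows of a run are all single or all double. A single run of $r$ windows supplies $r$ constraints. A double run confines its $r+2$ entries to a line and so has rank $r+1$.

Let there be $R$ maximal runs, $R_2$ of them double, and $N$ windows that are not tight. Then $8-N+R_2\ge7$ and $R_2\le R\le N$, which leaves two possibilities. In both we use that two runs separated by just one window share an entry. If both runs are double, they consequently have the same $M$.

(i) \textit{All runs are double and $N\le R+1$.} At most one gap between runs has length two, and none is longer. The runs are thus linked by shared entries, and after rescaling all entries are $1$ or $-\beta$. Every window contains a $-\beta$, and it is tight if and only if it contains exactly one.

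Two adjacent entries $-\beta$ create a gap of length two, so they must occur within $(1,1,-\beta,-\beta,1,1)$. The two remaining entries are then both $-\beta$, which creates a second such gap. This is impossible. Successive entries $-\beta$ are therefore at distance $2$ or $3$. The decompositions $8=2+2+2+2$ and $8=2+3+3$ give families 1 and 2.

(ii) \textit{Exactly one run is single and every gap has length one.} We exclude this possibility. Let $u_1,\dots,u_n$ be the entries under the single run.

If $R=1$, then $n=9$, and $u_9$ is the same entry as $u_1$. Periodicity gives $u_1=u_3$. The entry before $u_1$ is $u_8=u_2$, so~\eqref{rule} gives $u_2<u_3$. The first window then attains its maximum twice and is not single.

If $R\ge2$, the double runs form a linked chain of $10-n\ge3$ entries, which we rescale to be $1$ or $-\beta$. The two ends of this chain are $u_1$ and $u_n$. The constraints of the single run confine $(u_1,\dots,u_n)$ to a two-dimensional space of sequences of period $3$. If $n\equiv1\pmod3$, this space contains a nonzero sequence with $u_1=u_n=0$. We can perturb $w$ along it, contradicting extremality.

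So $u_1$ and $u_n$ occupy different positions in the period. If one of them were $1$, tightness would force the period to be a permutation of $(1,1,-\beta)$, which is double. Hence $u_1=u_n=-\beta$, and the third value in the period is $2\beta/(1+s)>1$. The double window ending in $u_1$ is $(1,1,-\beta)$, so~\eqref{rule} gives $u_2<1$, and thus $u_2=-\beta$. Likewise $u_{n-1}=-\beta$. This forces $n\equiv2\pmod3$, that is, $n=5$. The chain then has five entries, begins with $(-\beta,1,1)$ and ends with $(1,1,-\beta)$. It contains the window $(1,1,1)$, which is impossible in $\mathcal C$.

Conversely, each vector in Table~\ref{tab} lies in $\mathcal C$, and the saturated constraints identified above determine it up to scale. So each of them is extreme.
\end{proof}

\section{Quantum correlations}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
\textit{Step 1: reduction to qubits.} In dimension $d$ the box is $P(ab|xy)=\mathrm{tr}(M_{a|x}N_{b|y})/d$, where $M_{a|x}$ are Alice's effects and $N_{b|y}$ are the transposes of Bob's. A two-outcome measurement is a mixture of projective ones, and the MDL sets are convex. So we may take Alice's measurements to be projective. By Jordan's lemma, they are simultaneously block diagonal with blocks of size at most two. Only the diagonal blocks of $N_{b|y}$ contribute, so $P$ is a mixture of boxes with $d\le2$, and we may again take all measurements to be projective.

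If one measurement has a certain outcome, the box is local. Otherwise the marginals are unbiased, and there are unit vectors $\vec u_j$ with $\vec u_{j+4}=-\vec u_j$ such that
\begin{align*}
e_j:=2c_j=2c_{j+4}=\tfrac12(1-\vec u_j\cdot\vec u_{j+1}),\qquad t=1-\sum_{j=0}^3e_j.
\end{align*}
This class of boxes is invariant under relabelings. It is therefore enough to assume $t>0$ and to check one member of each family.

\textit{Step 2: a weighted Tsirelson bound.} We use the vector method of Ref.~\cite{Tsirelson}. For $r_0,\dots,r_3>0$, the Cauchy-Schwarz inequality gives
\begin{align*}
\sum_{j=0}^3r_j\,\vec u_j\cdot\vec u_{j+1}\le\|r_0\vec u_0+r_1\vec u_2\|+\|r_2\vec u_2-r_3\vec u_0\|\le Q(r),
\end{align*}
where
\begin{align*}
Q(r)^2=(r_0r_1+r_2r_3)\Big(\frac{r_0}{r_1}+\frac{r_1}{r_0}+\frac{r_2}{r_3}+\frac{r_3}{r_2}\Big).
\end{align*}
Consequently,
\begin{align}\label{crit}
Q(r)\le\sum_{j=0}^3r_j-2\quad\Longrightarrow\quad t\le\sum_{j=0}^3(r_j-1)\,e_j.
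\end{align}

\textit{Step 3: the lower bound.} At $\ell=\frac{2-\sqrt2}4$ we have $k=2\sqrt2$. Applying~\eqref{crit} with all $r_j=1+1/\sqrt2$ shows that $e_0+\dots+e_3\ge\sqrt2\,t$, which is~\eqref{full}. Applying it with $r=(1,3,3,3)$ and its rotations shows that any three of $e_0,\dots,e_3$ add up to at least $t/2$.

The right-hand side of~\eqref{arc} is $2\sqrt2$ times a sum of $n$ consecutive $e_j$. It is thus at least $\sqrt2\,t$ for $n=3$, at least $4t$ for $n=4,5,6$, and at least $(4+\sqrt2)\,t$ for $n=7$. All inequalities of Theorem~\ref{thmL} hold, and smaller $\ell$ only enlarges the MDL set. For larger $\ell$, the value $\mathrm{CHSH}=2\sqrt2$ violates~\eqref{full}.

\textit{Step 4: the upper bound.} At $h=\frac3{10}$ we have $s=\frac13$. Inequality~\eqref{hineq} is then the conclusion of~\eqref{crit} with $r_j=1+6(\gamma_j+\gamma_{j+4})/\sum_i\gamma_i$. These weights add up to $10$, so we need $Q^2\le64$. The seven families give:
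\begin{center}
\begin{tabular}{c|c|c}
Family&$r$&$Q^2$\\\hline
1&$(15,5,15,5)/4$&$125/2$\\
2&$(15,5,5,5)/3$&$1600/27$\\
3&$(11,33,13,33)/9$&$7168/117$\\
4&$(5,5,15,15)/4$&$125/2$\\
5&$(7,7,15,21)/5$&$7488/125$\\
6&$(15,7,21,7)/5$&$7488/125$\\
7&$(1,3,3,3)$&$64$
\end{tabular}
\end{center}
By Theorem~\ref{thmH} the box is MDL at $h=\frac3{10}$, and hence for all larger $h$.

For sharpness, take $\vec u_1,\dots,\vec u_4$ coplanar with successive angles $\theta$. Then $e_1=e_2=e_3=\sin^2\frac\theta2$ and $t=\sin^2\frac{3\theta}2-3\sin^2\frac\theta2$, so $t/(e_1+e_2+e_3)\to2$ as $\theta\to0$. Family 7 bounds this ratio by $(1-s)/s$, which is less than $2$ for $h<\frac3{10}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noise}]
We use three facts about quantum boxes in this scenario.

First, they form a compact set, being mixtures of two-qubit boxes~\cite{Masanes}.

Second, if three consecutive $c_j$ vanish, Hardy's probability $t/2$ is at most $p=\frac{5\sqrt5-11}2$ in any dimension~\cite{Rabelo}, and this value is attained~\cite{Hardy}.

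Third, if four consecutive $c_j$ vanish, then $t=0$ (see also Ref.~\cite{Rai}). Indeed, let $c_0=\dots=c_3=0$. Let $\Pi_1,\Pi_3$ be Bob's projectors for $L_1,L_3$, and let $\varrho(L)$ be his unnormalized state given Alice's result $L$. Then $\varrho(L_0)$ is supported in the range of $\Pi_1$ and in the kernel of $\Pi_3$. The state $\varrho(\bar L_2)$ is supported in the kernel of $\Pi_1$, and $\varrho(L_2)$ in the range of $\Pi_3$. So $\varrho(L_0)$ is orthogonal to both. Since $\varrho(L_0)\le\varrho(L_2)+\varrho(\bar L_2)$, it vanishes, and $t/2=P(L_0)=0$.

Noise replaces $c_j$ by $(1-\nu)c_j+\nu/4$. The optimal Hardy box then has $t=2p-O(\nu)$ and violates~\eqref{arc} with $n=3$ whenever $\frac32k\nu<t$. As $k\ell\to1$, this gives $\liminf\nu(\ell)/\ell\ge\frac43p$.

Conversely, take noisy quantum boxes that are not MDL, along a sequence $\ell\to0$. Passing to a subsequence and relabeling, we may assume that they all violate the same inequality of Theorem~\ref{thmL} and that the noiseless boxes converge. Since $t\le1$ and $k\to\infty$, both $\nu$ and the $c_j$ that appear in this inequality tend to zero. If $n=3$, the violation implies $k\nu<\frac23t$, and $t$ tends to at most $2p$. In all other cases it implies $k\nu<2t$, and $t\to0$. Hence $\limsup\nu(\ell)/\ell\le\frac43p=\frac23(5\sqrt5-11)$.
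\end{proof}

\end{document}
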